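\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand\PP{{\mathbf P}}
\newcommand\CC{{\mathbf C}}
\newcommand\HH{{\mathbb H}}
\newcommand\mm{{\mathfrak m}}
\newcommand\sA{{\mathcal A}}
\newcommand\sB{{\mathcal B}}
\newcommand\sE{{\mathcal E}}
\newcommand\sF{{\mathcal F}}
\newcommand\sK{{\mathcal K}}
\newcommand\sM{{\mathcal M}}
\newcommand\sO{{\mathcal O}}
\newcommand\sP{{\mathcal P}}
\newcommand\sQ{{\mathcal Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\adj}{adj}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\title{Minimal monads of rank two bundles on $\PP^4$\\ and a conjecture of Decker}
\author{Claude}
\date{Autonomous unpublished manuscript}

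\begin{document}
\maketitle

\begin{abstract}
We study the line bundle summands of the middle term in the minimal monad of a vector bundle on complex $\PP^n$. Decker conjectured that for an indecomposable rank two bundle on $\PP^4$ there are none. We prove the conjecture for all semistable bundles, and more generally for every bundle whose Chern classes are not those of a sum of two line bundles. The result holds on $\PP^n$ for all $n\geq 4$. In the remaining case, which we do not settle, we show that there is only one possibility for the summands. We also extend Rao's formula for the resolution of the cohomology module from $\PP^3$ to $\PP^n$, under the same condition on the Chern classes.
\end{abstract}

\section*{Introduction}

A vector bundle $\sE$ on $\PP^n$, $n\geq 3$, is the cohomology of a minimal monad $0\to\sA\to\sP\to\sB\to 0$ (Horrocks \cite{Horrocks}, Barth and Hulek \cite{B-H}). The outer terms are sums of line bundles, which record the generators of $H^1_*(\sE^\vee)$ and $H^1_*(\sE)$. Here $H^i_*(\sE)$ stands for the graded module $\oplus_t H^i(\sE(t))$. The middle term carries the modules $H^i_*(\sE)$ with $1<i<n-1$. On $\PP^4$ there is only one of these, and $\sP$ is the direct sum of the second syzygy bundle of $H^2_*(\sE)$ and some line bundles, which the construction does not specify. For the bundle of Horrocks and Mumford \cite{H-M} no line bundles occur. Decker \cite{Decker} conjectured that they never occur for an indecomposable rank two bundle on $\PP^4$. We take the conjecture in the form recorded in \cite[Section 1]{M-R}.

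On $\PP^3$ the middle term consists entirely of line bundles, and minimality takes another form. Rao \cite{Rao} showed that, in rank two, the minimal free resolution of $H^1_*(\sE)$ is assembled without cancellation from the monad and the resolution of $H^0_*(\sE)$. For $n\geq 4$, Mohan Kumar, Peterson and Rao \cite{M-P-R} used exterior powers of the monad to prove that $\sP$ is never a sum of line bundles when $\sE$ is indecomposable of rank two. The result closest to ours is due to Malaspina and Rao \cite[Section 1]{M-R}. By studying $\wedge^2\sP$, they exclude line bundle summands provided that $H^l_*(\sE)=0$ for some $l$ with $1<l<n-1$. In view of \cite{M-P-R}, this hypothesis cannot be met on $\PP^4$ or $\PP^5$.

In this paper we make no assumption on the cohomology of $\sE$. We show that if $\sE$ has rank two, $n\geq 4$, and $c_1^2-4c_2$ is not a perfect square, then $\sP$ has no line bundle summands (Theorem \ref{main}). In particular, Decker's conjecture is true for all semistable bundles. This falls short of the full conjecture in one case, that of an unstable indecomposable bundle with the Chern classes of some $\sO(a)\oplus\sO(b)$. There we prove only that the line bundle summands, if there are any, add up to exactly $\sO(a)\oplus\sO(b)$. We also treat bundles of any rank $r\leq n-2$ (Theorem \ref{anyrank}), and we obtain a formula like Rao's for all the modules $H^i_*(\sE)$ in rank two (Theorem \ref{Raoformula}). The proofs detect the summands by a cup product on $H^1(\sE\otimes\Omega^1)$. The rank of $\sE$ then restricts this product through determinantal identities.

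\section{Monads and their line bundle summands}

We work over $\CC$ and assume that $n\geq 3$. Let $S=\CC[x_0,\dots,x_n]$, let $V$ be its space of linear forms and let $\mm$ be the ideal generated by $V$. Chern classes on $\PP^n$ are regarded as integers.

Let $\sE$ be a vector bundle on $\PP^n$. Its minimal monad (\cite{Horrocks}, \cite{B-H}) is a complex of bundles
\begin{equation}\label{monad}
\sM:\qquad 0\to\sA\xrightarrow{\alpha}\sP\xrightarrow{\beta}\sB\to 0,
\end{equation}
placed in degrees $-1,0,1$, whose only cohomology sheaf is $\sE$ in degree $0$. It has the following properties.
\begin{itemize}
\item $\sA$ and $\sB$ are sums of line bundles.
\item $H^1_*(\sP)=H^1_*(\sP^\vee)=0$.
\item $\beta$ maps $H^0_*(\sP)$ into $\mm H^0_*(\sB)$, and $\alpha^\vee$ maps $H^0_*(\sP^\vee)$ into $\mm H^0_*(\sA^\vee)$.
\end{itemize}
The last property says that the generators of $H^1_*(\sE)$ and $H^1_*(\sE^\vee)$ used in the construction are minimal. The three properties are preserved by twisting and by dualizing. We have $H^i_*(\sP)=H^i_*(\sE)$ for $1<i<n-1$.

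To compute with differential forms we use the truncated Koszul complexes
$$\sK_p:\qquad \wedge^pV\otimes\sO(-p)\to\dots\to V\otimes\sO(-1)\to\sO,$$
placed in degrees $-p,\dots,0$. The only cohomology sheaf of $\sK_p$ is $\Omega^p$, in degree $-p$. (It is zero for $p>n$.) So for any bundle $\sF$, hypercohomology gives
\begin{equation}\label{hyper}
\HH^j(\sF\otimes\sK_p)=H^{j+p}(\sF\otimes\Omega^p).
\end{equation}
Exterior multiplication is a map of complexes $\sK_p\otimes\sK_q\to\sK_{p+q}$ which restricts to the wedge product $\Omega^p\otimes\Omega^q\to\Omega^{p+q}$. The products it induces on the groups (\ref{hyper}) are therefore the usual products of Dolbeault classes, up to signs which depend only on the degrees.

Let $h\in\HH^0(\sK_1)=H^1(\Omega^1)$ be the class of the constant section $1$ of $\sO$. Multiplication by $h$ is the map induced by the inclusion $\sK_p\subset\sK_{p+1}$, and $h^p$ is the class of $1$ in $\HH^0(\sK_p)$. For $p\leq n$, the terms of $\sK_p/\sO$ are sums of bundles $\sO(-i)$ with $1\leq i\leq n$, and these have no cohomology. Hence
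\begin{equation}\label{powers}
H^p(\Omega^p)=\CC h^p\neq 0\qquad\text{for } 0\leq p\leq n.
\end{equation}

\begin{definition}
For $v\in H^1(\sE\otimes\Omega^1)$ and $w\in H^1(\sE^\vee\otimes\Omega^1)$, the cup product followed by the evaluation map gives a class $w\cdot v\in H^2(\Omega^2)$. We define the number $\langle w,v\rangle$ by
$$w\cdot v=\langle w,v\rangle\,h^2.$$
\end{definition}

\begin{proposition}\label{detect}
Let $t$ be an integer. The number of times that $\sO(t)$ occurs as a direct summand of $\sP$ equals the rank of the pairing
$$\langle\ ,\ \rangle:\ H^1(\sE^\vee(t)\otimes\Omega^1)\times H^1(\sE(-t)\otimes\Omega^1)\to\CC.$$
\end{proposition}

\begin{proof}
After twisting we may take $t=0$. The bundle $\sO^m$ is a summand of $\sP$ exactly when there are sections $e_1,\dots,e_m$ of $\sP$ and $f_1,\dots,f_m$ of $\sP^\vee$ with $f_i(e_j)=\delta_{ij}$. So the number in question is the rank of the evaluation pairing
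\begin{equation}\label{evaluation}
H^0(\sP^\vee)\times H^0(\sP)\to\CC.
\end{equation}

We have $H^1(\sE\otimes\Omega^1)=\HH^0(\sM\otimes\sK_1)$. The complex $\sM\otimes\sK_1$ lies in degrees $-2,\dots,1$ and reads
$$\sA(-1)\otimes V\to\sA\oplus[\sP(-1)\otimes V]\to\sP\oplus[\sB(-1)\otimes V]\to\sB.$$
Its term of degree $-1$ has $H^1=0$ and its term of degree $-2$ has $H^2=0$. By the hypercohomology spectral sequence, every class $v$ in $\HH^0$ is represented by a global section of the term of degree $0$ which is a cocycle. Such a cocycle has the form
$$\Big(e,\ \sum b_i\otimes x_i\Big),\qquad e\in H^0(\sP),\quad b_i\in H^0(\sB(-1)),\quad \beta(e)=\sum x_ib_i.$$
Conversely, every $e\in H^0(\sP)$ is the first component of a cocycle, because $\beta(e)$ lies in $\mm H^0_*(\sB)$.

The same applies to the dual monad $\sM^\vee$. Every class $w\in H^1(\sE^\vee\otimes\Omega^1)$ is represented by a cocycle $(f,\sum a_i\otimes x_i)$ with $f\in H^0(\sP^\vee)$ and $a_i\in H^0(\sA^\vee(-1))$, and every $f$ occurs.

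The product $w\cdot v$ is computed by the map of complexes
$$(\sM^\vee\otimes\sK_1)\otimes(\sM\otimes\sK_1)\to\sK_2$$
given by evaluation $\sM^\vee\otimes\sM\to\sO$ and exterior multiplication. Evaluation pairs only terms of opposite degrees. Now $\sA^\vee$ and $\sB$ both have degree $1$, while $\sP^\vee$ and $\sP$ have degree $0$. So the $a_i$ and $b_i$ contribute nothing, and $w\cdot v$ is the class of the constant $f(e)$. Thus $\langle w,v\rangle=f(e)$.

We have shown that the spaces of cocycles map onto the spaces appearing in each of the two pairings, and that the two pairings pull back to the same bilinear form. Hence $\langle\ ,\ \rangle$ has the same rank as (\ref{evaluation}).
\end{proof}

In rank two, the Pl\"ucker relation bounds the rank of this pairing.

\begin{proposition}\label{atmosttwo}
Let $\sE$ be a rank two bundle on $\PP^n$, $n\geq 4$, with first Chern class $c_1$. Then either $\sP$ has no line bundle summands, or
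$$\sP\cong\sQ\oplus\sO(a)\oplus\sO(b),$$
where $a+b=c_1$ and $\sQ$ has no line bundle summands.
\end{proposition}

\begin{proof}
Let $U_t=H^1(\sE(-t)\otimes\Omega^1)$ and let $U=\oplus_tU_t$, a finite dimensional vector space. For $u\in U_s$ and $u'\in U_t$, the map $\sE\otimes\sE\to\wedge^2\sE=\sO(c_1)$ gives a product
$$u\wedge u'\in H^2(\Omega^2(c_1-s-t)).$$
By Bott's formula this group is zero unless $s+t=c_1$. If $s+t=c_1$, we define the number $[u,u']$ by $u\wedge u'=[u,u']h^2$. Otherwise we put $[u,u']=0$. Under the isomorphism $\sE^\vee\cong\sE(-c_1)$, the restriction of $[\ ,\ ]$ to $U_{c_1-t}\times U_t$ is the pairing of Proposition \ref{detect}. So the total number of line bundle summands of $\sP$ is the rank of the form $[\ ,\ ]$ on $U$.

Represent a class in $U_t$ by a $\bar\partial$-closed $(1,1)$-form with values in $\sE(-t)$. In a local frame this is a column of two $(1,1)$-forms, and $u\wedge u'$ is represented by the determinant of two such columns. Forms of even degree commute. It follows that $[\ ,\ ]$ is alternating. It follows also that the $2\times2$ minors of any four columns satisfy the Pl\"ucker relation. Passing to cohomology, we get
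$$\big([u_1,u_2][u_3,u_4]-[u_1,u_3][u_2,u_4]+[u_1,u_4][u_2,u_3]\big)\,h^4=0$$
for homogeneous elements $u_1,\dots,u_4$ of $U$. Since $n\geq 4$, we have $h^4\neq 0$. So all $4\times4$ Pfaffians of the form vanish, and its rank is $0$ or $2$.

If the rank is $2$, choose $u\in U_a$ and $u'\in U_b$ with $[u,u']\neq0$. Then $a+b=c_1$, and by Proposition \ref{detect} the two summands are $\sO(a)$ and $\sO(b)$.
\end{proof}

\begin{remark}
If $\sP$ is a sum of line bundles, the proposition gives $\rank\sP=2$, and so $\sE=\sP$. This recovers the rank two case of the theorem in \cite{M-P-R}.
\end{remark}

\section{Decker's conjecture}

In this section we show that the degree of a line bundle summand of $\sP$ must be a Chern root of $\sE$. We need the following lemma. It combines the description of Chern classes by curvature (see Atiyah \cite{Atiyah}) with Cramer's rule. For a line bundle it is the classical fact that the first Chern class acts as zero on Dolbeault cohomology with values in that bundle.

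\begin{lemma}\label{euler}
Let $\sF$ be a bundle of rank $r\leq n$ on $\PP^n$ with $c_r(\sF)\neq 0$. Then for all $p,q$, multiplication by $h^r$ is the zero map
$$H^q(\sF\otimes\Omega^p)\to H^{q+r}(\sF\otimes\Omega^{p+r}).$$
\end{lemma}

\begin{proof}
Choose a Hermitian metric on $\sF$. Let $D'+\bar\partial$ be its Chern connection, and let $\Theta=D'\bar\partial+\bar\partial D'$ be the curvature. In a local holomorphic frame, $\Theta$ is an $r\times r$ matrix of $\bar\partial$-closed $(1,1)$-forms. The entries commute, so we can form the determinant and the adjugate matrix, and
$$\adj(\Theta)\wedge\Theta=\det(\Theta)\cdot I.$$
A change of frame conjugates both $\Theta$ and $\adj(\Theta)$. Hence $\adj(\Theta)$ is a global $\bar\partial$-closed form of type $(r-1,r-1)$ with values in $\sF\otimes\sF^\vee$.

Let $u$ be a $\bar\partial$-closed $(p,q)$-form with values in $\sF$. Then $\Theta\wedge u=\bar\partial(D'u)$, so
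$$\det(\Theta)\wedge u=\adj(\Theta)\wedge\bar\partial(D'u)=\bar\partial\big(\adj(\Theta)\wedge D'u\big).$$
Thus the class of $\det(\Theta)$ in $H^r(\Omega^r)$ annihilates $H^q(\sF\otimes\Omega^p)$.

Let $\omega$ be a K\"ahler form representing $c_1(\sO(1))$. Then
$$\Big(\frac{i}{2\pi}\Big)^r\int_{\PP^n}\det(\Theta)\wedge\omega^{n-r}=c_r(\sF)\neq0.$$
By Stokes' theorem, $\det(\Theta)$ is not $\bar\partial$-exact. By (\ref{powers}), its class is a non-zero multiple of $h^r$.
\end{proof}

\begin{theorem}\label{anyrank}
Let $\sE$ be a bundle of rank $r\leq n-2$ on $\PP^n$. If $\sO(t)$ is a direct summand of the middle term of its minimal monad, then $c_r(\sE(-t))=0$.
\end{theorem}

\begin{proof}
By Proposition \ref{detect}, there are classes $v\in H^1(\sE(-t)\otimes\Omega^1)$ and $w\in H^1(\sE^\vee(t)\otimes\Omega^1)$ with $w\cdot v=h^2$. Suppose that $c_r(\sE(-t))\neq0$. Then $h^rv=0$ by Lemma \ref{euler}, and therefore
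$$h^{r+2}=\pm\, w\cdot(h^rv)=0.$$
This contradicts (\ref{powers}), since $r+2\leq n$.
\end{proof}

\begin{remark}
The bound on the rank is needed. For odd $n$, the null correlation bundle has rank $n-1$ and $c_{n-1}=1$, and its minimal monad is $0\to\sO(-1)\to\sO^{n+1}\to\sO(1)\to0$.
\end{remark}

\begin{theorem}\label{main}
Let $\sE$ be a rank two bundle on $\PP^n$, $n\geq4$, with Chern classes $c_1,c_2$, and let $\sP$ be the middle term of its minimal monad.
\begin{itemize}
\item If $c_1^2-4c_2$ is not the square of an integer, then $\sP$ has no line bundle summands.
\item Otherwise, let $a,b$ be the integers with $a+b=c_1$ and $ab=c_2$. Then either $\sP$ has no line bundle summands, or $\sP\cong\sQ\oplus\sO(a)\oplus\sO(b)$ where $\sQ$ has none.
\end{itemize}
\end{theorem}

\begin{proof}
We have $c_2(\sE(-t))=t^2-c_1t+c_2$. This monic polynomial has integer roots exactly when $c_1^2-4c_2$ is a square. So the first statement follows from Theorem \ref{anyrank}. If $\sP$ does have line bundle summands, then by Proposition \ref{atmosttwo} there are two of them and their degrees add up to $c_1$. By Theorem \ref{anyrank}, each degree is a root of the polynomial. Hence the degrees are $a$ and $b$.
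\end{proof}

\begin{corollary}\label{semistable}
Let $\sE$ be an indecomposable, slope semistable rank two bundle on $\PP^n$, $n\geq4$. Then $\sP$ has no line bundle summands.
\end{corollary}

\begin{proof}
It is enough to see that $c_1^2-4c_2<0$. For stable rank two bundles on $\PP^n$, this inequality is proved by Barth \cite{Barth}. Suppose that $\sE$ is semistable but not stable. After a twist, $c_1=0$, $H^0(\sE)\neq0$ and $H^0(\sE(-1))=0$. A non-zero section of $\sE$ then vanishes on a scheme $Y$ which is empty or of pure codimension two. If $Y$ were empty, $\sE$ would be an extension of $\sO$ by $\sO$, and so would split. Hence $c_2=\deg Y>0$.
\end{proof}

On $\PP^4$ this identifies the middle term of the monad. Let $N$ be a graded $S$-module of finite length with minimal free resolution $M_\bullet$. Its second syzygy bundle is the sheafification of the kernel of $M_2\to M_1$. By \cite{Horrocks}, a bundle whose only intermediate cohomology module is $H^2_*=N$ is the direct sum of this syzygy bundle and line bundles.

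\begin{corollary}\label{P4}
Let $\sE$ be a rank two bundle on $\PP^4$ such that $c_1^2-4c_2$ is not a square, for example a stable bundle. Then $\sP$ is the second syzygy bundle of $H^2_*(\sE)$. This bundle has rank $2\mu+2$, where $\mu$ is the minimal number of generators of $H^1_*(\sE)$.
\end{corollary}

\begin{proof}
We have $H^1_*(\sP)=0$ and $H^2_*(\sP)=H^2_*(\sE)$, while $H^3_*(\sP)=0$ by Serre duality. So the first statement follows from Theorem \ref{main}. Since $\sE^\vee\cong\sE(-c_1)$, both $\sA$ and $\sB$ have rank $\mu$, which gives the second.
\end{proof}

\begin{remark}
The second alternative in Theorem \ref{main} is realized by $\sE=\sO(a)\oplus\sO(b)$, with $\sQ=0$. We have not been able to exclude it for indecomposable bundles. Any counterexample to Decker's conjecture must be unstable, must have the Chern classes of some $\sO(a)\oplus\sO(b)$, and must have exactly these two line bundles as summands of $\sP$.
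\end{remark}

\section{Resolutions of the cohomology modules}

In this section $\sE$ has rank two, and we write $N_i=H^i_*(\sE)$. We show that the minimality found above extends to every step of the resolutions of the modules $N_i$. We use the description of Horrocks' theory by truncated complexes, as in Walter \cite{Walter}.

Let $R=R\Gamma_*(\sE)$ be the complex of graded $S$-modules with cohomology $N_0,\dots,N_n$ given by the \v Cech complex. For $0\leq c\leq n-1$, the truncation $\tau_{\leq c}R$ has finitely generated cohomology. So it is quasi-isomorphic to a bounded complex $W_c$ of finitely generated graded free modules which is minimal, meaning that its differentials have entries in $\mm$. This complex is unique up to isomorphism. For instance, $W_0$ is the minimal free resolution of $N_0$. Since $N_1,\dots,N_{n-1}$ have finite length, the sheafification of each $W_c$ is quasi-isomorphic to $\sE$. We write $W_c^j$ for the term of $W_c$ in cohomological degree $j$.

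\begin{lemma}\label{dual}
We have $W_c^j=0$ unless $c+1-n\leq j\leq c$. Moreover $W_c^\vee(c_1)\cong W_{n-1-c}$.
\end{lemma}

\begin{proof}
Let $W$ be any bounded minimal complex of finitely generated graded free modules. By Nakayama's lemma, its last non-zero term carries non-zero cohomology. By local duality, $H^i_\mm(W)$ is dual to $H^{n+1-i}(W^\vee)$ up to a twist. Together these show that
\begin{equation}\label{depth}
H^i_\mm(W)=0\ \text{ for all } i\leq c+1\quad\Longleftrightarrow\quad W^j=0\ \text{ for all } j<c+1-n.
\end{equation}

The complex $W_c$ has no cohomology in degrees above $c$, so it has no terms there. Next, $R\Gamma_\mm(R)=0$, and the cohomology modules of $\tau_{>c}R$ are $\mm$-torsion. Hence $R\Gamma_\mm(W_c)\cong(\tau_{>c}R)[-1]$, which has no cohomology in degrees $\leq c+1$. The first statement now follows from (\ref{depth}).

Conversely, let $W$ be a minimal complex in degrees $c+1-n,\dots,c$ whose sheafification is quasi-isomorphic to $\sE$. There is a triangle $R\Gamma_\mm(W)\to W\to R$. By (\ref{depth}), the map $H^i(W)\to H^i(R)$ is an isomorphism for $i\leq c$. Hence $W\cong W_c$.

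The complex $W_c^\vee(c_1)$ is minimal and lies in degrees $-c,\dots,n-1-c$. Its sheafification is quasi-isomorphic to $\sE^\vee(c_1)\cong\sE$. So it is isomorphic to $W_{n-1-c}$.
\end{proof}

\begin{theorem}\label{Raoformula}
Let $\sE$ be a rank two bundle on $\PP^n$ such that $c_1^2-4c_2$ is not a square. For $1\leq c\leq n-1$, the $i^{th}$ term in the minimal free resolution of $N_c$ is
$$W_c^{\,c-i}\oplus W_{c-1}^{\,c-i+1}.$$
\end{theorem}

\begin{proof}
Let $\varphi:W_{c-1}\to W_c$ be a map of complexes representing the natural map $\tau_{\leq c-1}R\to\tau_{\leq c}R$. The only cohomology of its cone is $N_c$, in degree $c$. So the cone is a free resolution of $N_c$ with the terms stated. It remains to show that it is minimal, that is, that $\varphi\otimes\CC=0$, where $\CC=S/\mm$.

Let $K$ be the Koszul resolution of $\CC$ over $S$, and let $K_p$ be its subcomplex in degrees $\geq-p$. The sheafification of $K_p$ is $\sK_p$. Since $K_p$ is a finite complex of free modules, (\ref{hyper}) gives
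$$H^j(R\otimes K_p)=H^{j+p}_*(\sE\otimes\Omega^p).$$
By hypothesis $c_2(\sE(t))\neq0$ for every integer $t$. So Lemma \ref{euler} shows that
\begin{equation}\label{zero}
H^j(R\otimes K_p)\to H^j(R\otimes K_{p+2})
\end{equation}
is the zero map for all $j$ and all $p\geq 0$.

By minimality, $H^j(W_c\otimes K)=W_c^j\otimes\CC$, and similarly for $W_{c-1}$. Take $y\in H^j(W_{c-1}\otimes K)$. We may assume that $j\leq c-1$, and we put $p=c-1-j$. The complex $W_{c-1}\otimes(K/K_p)$ lies in degrees $\leq(c-1)-(p+1)=j-1$. Hence $y$ lifts to a class $y'\in H^j(W_{c-1}\otimes K_p)$. Let $y''$ be the image of $y'$ in $H^j(W_c\otimes K_{p+2})$. By (\ref{zero}), $y''$ is in the kernel of
\begin{equation}\label{injective}
H^j(W_c\otimes K_{p+2})\to H^j(R\otimes K_{p+2}).
\end{equation}
The cone of $W_c\to R$ is $\tau_{>c}R$, and $(\tau_{>c}R)\otimes K_{p+2}$ has no cohomology in degrees below $(c+1)-(p+2)=j$. So (\ref{injective}) is injective, and $y''=0$. The image of $y$ in $H^j(W_c\otimes K)$ is also the image of $y''$, and is therefore zero.
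\end{proof}

For $n=3$, the complex $W_1$ is the minimal monad, and the theorem is the formula of \cite{Rao}. For $n=4$ it takes the following form.

\begin{corollary}\label{RaoP4}
Let $\sE$ be a rank two bundle on $\PP^4$ such that $c_1^2-4c_2$ is not a square. Let $F_\bullet$, $L_\bullet$ and $M_\bullet$ be the minimal free resolutions of $H^0_*(\sE)$, $H^1_*(\sE)$ and $H^2_*(\sE)$. Then
\begin{gather*}
M_2\cong L_0\oplus L_1^\vee(c_1),\qquad M_3\cong L_1\oplus L_0^\vee(c_1),\\
L_2\cong F_0\oplus M_4,\qquad L_3\cong F_1\oplus M_5,\qquad L_4\cong F_2,\qquad L_5\cong F_3.
\end{gather*}
\end{corollary}

\begin{proof}
We have $W_0^{-i}=F_i$. By Lemma \ref{dual}, $W_1$ lies in degrees $-2,\dots,1$, and $W_2^j\cong(W_1^{-j})^\vee(c_1)$. Theorem \ref{Raoformula} with $c=1$ shows that $L_0,\dots,L_5$ are
$$W_1^1,\qquad W_1^0,\qquad W_1^{-1}\oplus F_0,\qquad W_1^{-2}\oplus F_1,\qquad F_2,\qquad F_3.$$
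With $c=2$ it shows that $M_2,\dots,M_5$ are
$$W_2^0\oplus W_1^1,\qquad W_2^{-1}\oplus W_1^0,\qquad W_1^{-1},\qquad W_1^{-2}.$$
Comparing the two lists gives the result.
\end{proof}

\begin{remark}
The Horrocks--Mumford bundle has $c_1=-1$, $c_2=4$ and minimal monad $0\to\sO(-1)^5\to\Omega^2(2)^2\to\sO^5\to0$. Its module $H^2_*$ is a two-dimensional vector space concentrated in one degree, so $M_2$ has rank $20$. Corollary \ref{P4} reads $12=2\cdot5+2$, and Corollary \ref{RaoP4} says that the five generators of $H^1_*$ have $15$ minimal relations.
\end{remark}

\end{document}
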